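\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vp}{\varphi}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Ms}{\mathbb{M}_{\mathrm{str}}}
\newcommand{\Cl}{\mathcal{C}^1}
\newcommand{\unp}{\textit{unp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Symbolic Ultrametrics, Di-cographs and Uniformly Non-prime
2-structures: A Short Proof by Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relations between genes that are determined by the event at the last common
ancestor can be modeled by uniformly non-prime 2-structures. Hellmuth, Stadler
and Wieseke characterized these structures as the non-symmetric symbolic
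ultrametrics, and also by a hierarchy condition on the 1-clusters of their
monochromatic digraphs. We give a short proof of their entire theorem, starting
from the definitions. The main observation is that, if every label forms a
di-cograph, then at most one unordered pair of labels connects any given set of
two or more vertices. The proof needs no forbidden subgraphs, no reduction to
substructures on four vertices, and no decomposition theorem.
\end{abstract}

\section{Introduction}

Two genes are orthologs or paralogs according to whether their lineages were
separated by a speciation or by a duplication. A horizontal transfer differs
from both events in having a direction. To record it, one has to label
\emph{ordered} pairs of genes, and thus to work with 2-structures \cite{ER90}.
Those that can be read off an ordered, event-labeled tree are the uniformly
non-prime (\unp) ones \cite{EHPR96}.

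For symmetric labels, tree-representability was characterized by B\"ocker and
Dress \cite{BD98} and, in the setting of positional games, by Gurvich
\cite{Gur09}. The formulation in terms of cographs is given in \cite{HHH13}.
Hellmuth, Stadler and Wieseke \cite[Thm.~3.2]{HSW} settled the non-symmetric
case, and theirs is the only proof of the full statement known to us. It quotes
the fact that a 2-structure is \unp\ once its substructures on three and four
vertices are non-prime \cite{EHPR96}, as well as the eight forbidden subgraphs
of di-cographs \cite{CP06}. One case analysis then treats reversible
2-structures, a second removes reversibility, and a third identifies the
1-clusters with the strong modules.

We replace all of this by arguments about connected sets. One ingredient is
classical: in an edge-colored complete graph without three-colored triangles,
the components of each color are modules. This idea belongs to the theory of
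Gallai colorings \cite{Gal67,GS04} and is used in the language of modules in
\cite{HBM20}. The directed counterpart of that theory is the study of angular
2-structures \cite{ER92}, and a related propagation of labels along a walk
occurs within the proof of \cite[Lemma~3.3]{HSW}. Two things make the present
proof short. First, we state this idea for arbitrary connected modules
(Lemma~\ref{lem:lift}), so that it serves for both characterizations. Second,
where one would expect Gallai's theorem to enter, a single cut of a di-cograph
shows that at most one color is connected (Lemma~\ref{lem:U1}(b)).

Section~\ref{sec:prelim} contains the definitions and proves the standard facts
that we need. Section~\ref{sec:char} treats first symbolic ultrametrics and then
1-clusters, and ends with the characterization, Theorem~\ref{thm:main}. No
proof relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

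\subsection{Basic Notation}

Sets are finite and digraphs have no loops. Two sets \emph{overlap} if they
intersect and neither contains the other. A \emph{hierarchy} on $V$ is a family
of non-empty subsets of $V$, no two of which overlap, that includes $V$ and all
singletons. Two vertices of a digraph are \emph{adjacent} if an arc joins them
in at least one direction. Connectedness refers to this adjacency. A vertex set
is called \emph{connected} if the subgraph it induces is connected, and its
\emph{components} are its maximal connected subsets.

\subsection{2-Structures}

A \emph{2-structure} $g=(V,\Upsilon,\vp)$ assigns a label $\vp(xy)\in\Upsilon$
to every ordered pair of distinct elements of a non-empty set $V$. Its
restriction to $X\subseteq V$ is denoted by $g[X]$. We call
\[
 \tau(xy)=(\vp(xy),\vp(yx)) \qquad\text{and}\qquad D_{xy}=\{\vp(xy),\vp(yx)\}
\]
the \emph{type} and the \emph{color} of the pair. Note that $\tau(xy)$
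determines $\tau(yx)$. A color $D$ is \emph{connected on $X$} if the pairs of
color $D$ within $X$ form a connected graph with vertex set $X$.

A non-empty set $M\subseteq V$ is a \emph{module} if $\tau(xz)=\tau(yz)$ for all
$x,y\in M$ and $z\notin M$. It is \emph{non-trivial} if $1<|M|<|V|$, and
\emph{strong} if it overlaps no module. By definition, the strong modules form a
hierarchy, denoted by $\Ms(g)$.

\begin{definition}
A 2-structure $g$ is \emph{uniformly non-prime} (\unp) if $g[X]$ has a
non-trivial module for every $X\subseteq V$ with $|X|\ge3$.
\end{definition}

A \emph{split} of $X\subseteq V$ is a partition of $X$ into two non-empty sets
$A,B$ such that all pairs in $A\times B$ have the same type. The next lemma is
the binary form of the known tree representation \cite{EHPR96}.

\begin{lemma}\label{lem:split}
A 2-structure is \unp\ if and only if every set of at least two vertices has a
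split.
\end{lemma}
\begin{proof}
If $|X|\ge3$, a largest side of a split of $X$ is a non-trivial module of
$g[X]$. Conversely, let $g$ be \unp\ and use induction on $|X|$, the case
$|X|=2$ being clear. For $|X|\ge3$, take a non-trivial module $M$ of $g[X]$ and
delete all of its vertices but one, say $m$. Split the remaining set, and put
the deleted vertices on the side of $m$. The other side is disjoint from the
module $M$, so this is a split of $X$.
\end{proof}

Let $G_i(g)$ be the digraph on $V$ whose arcs are the pairs labeled $i$. The
\emph{reversible refinement} of $g$ is $\rev(g)=(V,\Upsilon\times\Upsilon,\tau)$.
Its unused labels give digraphs without arcs, which affect none of the
conditions below. We abbreviate
\[
 G_i=G_i(g)\quad(i\in\Upsilon),\qquad
 H_p=G_p(\rev(g))\quad(p\in\Upsilon\times\Upsilon).
\]
Thus $x$ and $y$ are adjacent in $G_i$ if and only if $i\in D_{xy}$, and
adjacent in $H_{(i,j)}$ if and only if $D_{xy}=\{i,j\}$.

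\subsection{Di-Cographs}

We regard a digraph as a 2-structure with the labels ``arc'' and ``non-arc'',
which defines its modules and splits. Every module or split in $g$ is then also
one in each $G_i$ and each $H_p$.

\emph{Di-cographs} are built from single vertices by repeatedly taking two
disjoint digraphs and inserting between them no arcs (\emph{parallel}), all arcs
(\emph{series}), or all arcs from the first to the second (\emph{order}). These
are exactly the forms that a split can take, so a digraph in which all sets of
at least two vertices have splits is a di-cograph. Conversely, in the
construction of a di-cograph, the step that first unites such a set provides a
split of it. By Lemma~\ref{lem:split}, \emph{the di-cographs are precisely the
\unp\ digraphs}. We use this without further comment.

The following facts are familiar from modular decomposition, see e.g.\
\cite{MR84}.

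\begin{lemma}\label{lem:conn}
In every digraph,
\begin{enumerate}
\item[(a)] a module that overlaps a connected module is connected;
\item[(b)] the components of a disconnected module are strong modules.
\end{enumerate}
\end{lemma}
\begin{proof}
Let a module $N$ overlap a connected module $C$. Some vertex of $C\setminus N$
has a neighbor in $C\cap N$ and is therefore adjacent to all of $N$. Since $C$
is a module, it follows that
\begin{equation}\label{eq:join}
 \text{every vertex of $N\setminus C$ is adjacent to every vertex of $C$.}
 \tag{$*$}
\end{equation}
This proves (a). For (b), let $C$ be a component of a disconnected module $M$.
No vertex of $M\setminus C$ has a neighbor in $C$, so $C$ is a module. Suppose
that a module $N$ overlaps $C$, and pick $v\in N\setminus C$ and
$w\in M\setminus C$. By \eqref{eq:join}, $v\notin M$ and $w\notin N$. As $v$ has
a neighbor in the module $M$, it is adjacent to $w$. Hence $w$ is adjacent to
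all of the module $N$, including $N\cap C$, a contradiction.
\end{proof}

\subsection{Symbolic Ultrametrics}

\begin{definition}[\cite{HSW}]
The labeling $\delta_g=\vp$ of $g$ is a \emph{symbolic ultrametric} if
\begin{itemize}
\item[(U1)] every $G_i$ is a di-cograph, and
\item[(U2)] for any three distinct vertices $x,y,z$, at least two of the colors
$D_{xy},D_{xz},D_{yz}$ coincide.
\end{itemize}
\end{definition}

Both conditions pass from $g$ to $g[X]$.

\section{Characterization of \unp\ 2-Structures}\label{sec:char}

\subsection{2-Structures and Symbolic Ultrametrics}

We start with two consequences of (U1) alone.

\begin{lemma}\label{lem:U1}
Let $g$ satisfy (U1).
\begin{enumerate}
\item[(a)] If $D_{xz}=D_{yz}\ne D_{xy}$, then $\tau(xz)=\tau(yz)$.
\item[(b)] If $|X|\ge2$, then at most one color is connected on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $\tau(xz)=\tau(zy)=(i,j)$ with $i\ne j$. The di-cograph
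$G_i[\{x,y,z\}]$ has a two-element module. It is not $\{x,y\}$, since $(x,z)$ is
an arc and $(y,z)$ is not. So it is $\{y,z\}$ or $\{x,z\}$, and the arc $(x,z)$
or $(z,y)$, respectively, forces $\vp(xy)=i$. Exchanging $x$ with $y$ and $i$
with $j$ gives $\vp(yx)=j$. Thus $D_{xy}=D_{xz}$, a contradiction.

(b) Let $D$ and $D'$ be connected on $X$, and let $i\in D$. Take a split $A,B$
of $X$ in $G_i$. Since $D$ is connected on $X$, some pair in $A\times B$ is
adjacent in $G_i$, and hence all of them are. One of these pairs has color $D'$,
so $i\in D'$. Therefore $D\subseteq D'$, and $D=D'$ by symmetry.
\end{proof}

With (U2) in addition, modules can be transferred from a single $H_p$ to $g$.

\begin{lemma}\label{lem:lift}
If $g$ satisfies (U1) and (U2), then every connected module of any $H_p$ is a
module of $g$.
\end{lemma}
\begin{proof}
Let $M$ be such a module and $z\notin M$. By connectedness, it suffices to show
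$\tau(xz)=\tau(yz)$ when $x,y\in M$ are adjacent in $H_p$. If $z$ has an
$H_p$-neighbor in $M$, then $\tau(xz)=\tau(yz)=p$ or $\tau(zx)=\tau(zy)=p$,
because $M$ is a module of $H_p$, and we are done. Otherwise $D_{xz}$ and
$D_{yz}$ both differ from $D_{xy}$. They are then equal by (U2), and
Lemma~\ref{lem:U1}(a) applies.
\end{proof}

\begin{proposition}\label{prop:ultra}
A 2-structure $g$ is \unp\ if and only if $\delta_g$ is a symbolic ultrametric.
\end{proposition}
\begin{proof}
Let $g$ be \unp. The splits given by Lemma~\ref{lem:split} are splits in every
$G_i$, which yields (U1). The two pairs that cross a split of $\{x,y,z\}$ have
the same color, which yields (U2).

Conversely, assume (U1) and (U2). As they pass to substructures, it is enough to
find a non-trivial module of $g$ when $|V|\ge3$. Suppose that some color
$D_{xy}$ is not connected on $V$. Then the component of $H_{\tau(xy)}$
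containing $x$ and $y$ is a non-trivial module of $g$ by Lemma~\ref{lem:lift}.
Otherwise, by Lemma~\ref{lem:U1}(b), all pairs have the same color $\{i,j\}$,
possibly with $i=j$. Every non-arc of $G_i$ then has label $j$, so any
non-trivial module of the di-cograph $G_i$ is one of $g$.
\end{proof}

\subsection{2-Structures and 1-Clusters}

\begin{definition}\label{def:cluster}
A \emph{1-cluster} of a digraph is a connected strong module with at least two
vertices. For a 2-structure $h$, the family $\Cl(h)$ consists of the singletons
and the 1-clusters of all digraphs $G_i(h)$.
\end{definition}

For di-cographs this is the notion of \cite{HSW}. There the 1-clusters are the
inner vertices of the cotree, i.e., the strong modules with at least two
vertices, whose label is not ``parallel''. These are the connected ones, since
series and order compositions are connected and parallel compositions are not.
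Definition~\ref{def:cluster} also makes sense for other digraphs, a point to
which we return in Remark~\ref{rem:reading}.

\begin{proposition}\label{prop:equal}
If $g$ is \unp, then $\Cl(\rev(g))=\Ms(g)$.
\end{proposition}
\begin{proof}
Both families contain the singletons, and Lemma~\ref{lem:lift} is applicable by
Proposition~\ref{prop:ultra}. A 1-cluster of $H_p$ is thus a module of $g$. It
is strong in $g$ because all modules of $g$ are modules of $H_p$.

Conversely, let $M\in\Ms(g)$ with $|M|\ge2$. Take a split $A,B$ of $M$, and let
$p$ be the type of the pairs in $A\times B$. Then $M$ is a connected module of
$H_p$. A module of $H_p$ overlapping $M$ would be connected by
Lemma~\ref{lem:conn}(a), and hence a module of $g$ by Lemma~\ref{lem:lift}. As
$M$ is strong in $g$, there is none. So $M$ is a 1-cluster of $H_p$.
\end{proof}

\begin{proposition}\label{prop:tri}
If $g$ satisfies (U1) and no two members of $\Cl(\rev(g))$ overlap, then $g$
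satisfies (U2).
\end{proposition}
\begin{proof}
Suppose that the three sides of a triangle $T=\{x,y,z\}$ have distinct colors,
and let $M$ be a minimal module of $g$ containing $T$. Call a proper subset of
$M$ a \emph{piece} if it is a component of some $H_p[M]$. By
Lemma~\ref{lem:conn}(b), all pieces belong to $\Cl(\rev(g))$, so intersecting
pieces are nested. Every pair in $M$ whose color is not connected on $M$ lies in
a piece. By Lemma~\ref{lem:U1}(b), this applies to at least two sides of $T$,
and the larger of their two pieces contains $T$.

Let $C$ be a maximal piece containing $T$, say a component of $H_p[M]$, and let
$w\in M\setminus C$. By nestedness and maximality, no piece contains both $w$
and a vertex of $C$. Hence all colors $D_{uw}$ with $u\in C$ are connected on
$M$, and they coincide by Lemma~\ref{lem:U1}(b). If $u,v\in C$ are adjacent in
$H_p$, then $D_{uv}$ is not connected on $M$. Thus $D_{uw}=D_{vw}\ne D_{uv}$,
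and Lemma~\ref{lem:U1}(a) gives $\tau(uw)=\tau(vw)$. Since $C$ is connected in
$H_p$, this equality holds for all $u,v\in C$. It holds for $w\notin M$ as well,
because $M$ is a module. So $C$ is a module of $g$ with
$T\subseteq C\subsetneq M$, contrary to the choice of $M$.
\end{proof}

The three propositions give the full characterization.

\begin{theorem}[Hellmuth, Stadler and Wieseke \cite{HSW}]\label{thm:main}
For a 2-structure $g$, each of the following conditions implies all the others.
\begin{enumerate}
\item[(1)] $g$ is \unp.
\item[(2)] $\delta_g$ is a symbolic ultrametric.
\item[(3)] All $G_i(g)$ are di-cographs, and $\Cl(\rev(g))$ is a hierarchy.
\item[(4)] All $G_p(\rev(g))$ are di-cographs, and $\Cl(\rev(g))$ is a
hierarchy.
\item[(5)] $\rev(g)$ is \unp.
\end{enumerate}
If they hold, then $\Cl(\rev(g))=\Ms(g)$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:ultra} is (1)$\Leftrightarrow$(2). These two conditions
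imply the final identity, and hence (3), by Proposition~\ref{prop:equal}.
Proposition~\ref{prop:tri} gives (3)$\Rightarrow$(2).

Two pairs have the same type in $\rev(g)$ if and only if they have the same type
in $g$. Therefore $g[X]$ and $\rev(g)[X]$ have the same modules, which gives
(1)$\Leftrightarrow$(5). For the same reason $\rev(\rev(g))$ and $\rev(g)$ agree
up to renaming the labels in use. Hence (5)$\Leftrightarrow$(4) is the
equivalence (1)$\Leftrightarrow$(3) applied to $\rev(g)$.
\end{proof}

\begin{remark}\label{rem:reading}
Condition (3) mentions the 1-clusters of the $H_p$, although (U1) alone does not
make these digraphs di-cographs. For an example on $\{a,b,c,d\}$, give label $1$
to $ac,ad,bc,bd$, label $2$ to $ca,cb,cd,da$, and a new label to each remaining
ordered pair. Then (U1) holds, but $H_{(1,2)}$ is an orientation of the path
$b,c,a,d$, and its vertex set has no split. Theorem~\ref{thm:main} makes no
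assumption on the $H_p$ in (3). If (3) is instead read as requiring that their
cotrees exist, it becomes the conjunction of (3) and (4), so that reading is
covered too.
\end{remark}

\section{Concluding Remarks}

The proof also yields two facts that are used with the theorem in applications.
First, applying Lemma~\ref{lem:split} recursively, and labeling each split by
the type of its crossing pairs, produces an ordered binary tree with leaf set
$V$. Whenever $x$ lies to the left of $y$, their last common ancestor carries
the label $\tau(xy)$. Every symbolic ultrametric is thus explained by an
event-labeled tree. Second, Lemma~\ref{lem:U1}(b) shows that under (U1) a
1-cluster of $H_{(i,j)}$ can be a 1-cluster of no other $H_p$ than $H_{(j,i)}$.
This is the bound of two occurrences per cluster used in the quadratic-time
recognition algorithm of \cite{HSW}.

\end{document}
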